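\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
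\newcommand{\wh}{\widehat}

\title[Exact degree and height growth]{Exact degree and height growth of rational maps with generic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P15, 11G50, 14E05, 14T90}
\keywords{Height growth, degree growth, dynamical degree, Newton polytope, tropical stability, Bellman equation}

\begin{document}

\begin{abstract}
Silverman conjectured that the degrees of the iterates of a dominant rational self-map of $\bP^d$ grow like $n^\ell\lambda^n$ with $\ell$ an integer, and that for $\lambda>1$ the heights along a Zariski dense orbit attain this order.
We prove both predictions for compositions of maps with generic coefficients, in every dimension and for arbitrary Newton polytopes.
For every dominant rational self-map $f$ of $\bP^d$, the composition of $n$ general diagonal twists of $f$ has degree $\asymp n^\ell\lambda^n$, where $\ell\in\{0,\dots,d-1\}$.
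The same holds for the iterates of $f$ itself when $f$ is tropically stable, a condition which allows $\lambda$ to be transcendental and $\ell$ to be positive.
If $\lambda>1$ and the coefficients are random rational numbers, drawn anew at each step, then almost surely the height of every well-defined orbit of algebraic points is $\asymp n^\ell\lambda^n$.
The proofs rest on an integrality theorem for a positive operator on convex functions, which we obtain from a Bellman equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a dominant rational self-map of $\bP^d$, and let $\lambda_1(f)=\lim_n\deg(f^n)^{1/n}$ be its first dynamical degree.
Silverman \cite{Sil14} conjectured that
\begin{equation}\label{eq:ell}
\ell_f\coloneqq\inf\Bigl\{\ell\geq0:\ \sup_{n\geq1}\frac{\deg(f^n)}{n^\ell\lambda_1(f)^n}<\infty\Bigr\}
\end{equation}
is an integer.
For $f$ defined over $\overline{\bQ}$ with $\lambda_1(f)>1$, he also conjectured that the canonical height
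\begin{equation}\label{eq:canonical-height}
\wh h_f(P)\coloneqq\limsup_{n\to\infty}\frac{h(f^n(P))}{n^{\ell_f}\lambda_1(f)^n}
\end{equation}
is positive whenever the orbit of $P$ is Zariski dense.
This refines the prediction that such an orbit has arithmetic degree $\lambda_1(f)$, now known as the Kawaguchi--Silverman conjecture \cite{KS16}.

General upper bounds are now available.
Hu \cite{Hu26} proved that $\ell_f\leq2(d-1)$.
Hu and Song then proved the following height estimate, which sharpens a theorem of Matsuzawa \cite{Mat20}.
We state it only for projective space, and we write $h^+\coloneqq\max\{1,h\}$.

\begin{theorem}[{see \cite[Theorem~1.2]{HS26}}]\label{thm:HS}
Let $f$ be defined over a number field or the function field of a curve.
There is $C_f>0$ such that for all $n\geq1$ and all algebraic points $P$ with well-defined orbit,
\[
h^+(f^n(P))\leq C_f\,h^+(P)
\begin{cases}n^{2(d-1)}\lambda_1(f)^n,&\lambda_1(f)>1,\\ n^{2d},&\lambda_1(f)=1.\end{cases}
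\]
\end{theorem}

These results do not determine the order of growth.
One has $\ell_f=0$ if $\lambda_1(f)^2>\lambda_2(f)$ \cite{BFJ08,DF21,Hu26}.
In the resonant case $\lambda_1(f)^2=\lambda_2(f)$, integrality of the exponent is known in situations governed by a finite matrix, such as birational surface maps \cite{DiF01}, plane polynomial maps \cite{FJ11}, monomial maps \cite{FW12,Lin12}, and endomorphisms of projective varieties (see \cite{HJ26}).
No such matrix exists in general, because $\lambda_1(f)$ can be transcendental \cite{BDJ20,BDJK24}.
Lower bounds for heights meet a further obstacle, namely the common factors which may appear in the coordinates along an orbit.

The purpose of this paper is to determine the exact order of growth, for degrees and for heights, when the coefficients are generic.
No assumption is made on the dimension, on the Newton polytopes, or on the higher dynamical degrees.

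Let $\bG\coloneqq\bG_m^d\subset\bP^d$ be the torus with coordinates $y_1,\dots,y_d$.
A \emph{Newton datum} $\cD$ consists of a matrix $A\in\mathrm{M}_d(\bZ)$ and a finite family $(u_i,S_i)_{i\in I}$, where $u_i\in\bZ^d\setminus\{0\}$ and $S_i\subset\bZ^d$ is a finite set containing $0$ and at least one other point.
A rational map $f$ is \emph{of type $\cD$} if
\begin{equation}\label{eq:type}
f^*y_j=c_j\,y^{A_j}\prod_{i\in I}\psi_i(y)^{u_{ij}}\quad(1\leq j\leq d),\qquad
\psi_i(y)=\sum_{s\in S_i}c_{i,s}\,y^s,
\end{equation}
where $A_j$ is the $j$-th row of $A$ and all the \emph{coefficients} $c_j,c_{i,s}$ are nonzero.
By unique factorization, every dominant rational self-map of $\bP^d$ can be written in this form with the $\psi_i$ pairwise coprime.

\begin{theorem}\label{thm:twisted}
Let $f$ be a dominant rational self-map of $\bP^d$ over an algebraically closed field $\bk$ of arbitrary characteristic.
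Write $f$ as a map of type $\cD$ with the $\psi_i$ pairwise coprime, and set
\[
\deg_n(\cD)\coloneqq\max_{t_1,\dots,t_n\in\bG(\bk)}\deg\bigl((f\circ t_n)\circ\dots\circ(f\circ t_1)\bigr).
\]
\begin{enumerate}
\item The number $\deg_n(\cD)$ depends only on $\cD$. It is the largest degree of a composition of $n$ dominant maps of type $\cD$.
\item There are a real number $\lambda=\lambda(\cD)\geq1$ and an integer $\ell=\ell(\cD)\in\{0,\dots,d-1\}$ such that
\[
\deg_n(\cD)\asymp n^\ell\lambda^n.
\]
\item There is a chain of subtori $1\subsetneq\bG_1\subsetneq\dots\subsetneq\bG_\ell\subsetneq\bG$ such that $f$ descends to each $\bG/\bG_k$.
\end{enumerate}
\end{theorem}

The twists serve only to prevent leading terms from cancelling when the $\psi_i$ are evaluated on the successive compositions.
We call $f$ \emph{tropically stable} if no such cancellation occurs for the iterates of $f$ itself; see Definition~\ref{def:stable}.
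Proposition~\ref{prop:criteria} gives criteria for this property, for arbitrary and for very general coefficients.

\begin{theorem}\label{thm:stable}
Let $f$ be a tropically stable dominant rational self-map of $\bP^d$.
Then $\ell_f$ is an integer, $0\leq\ell_f\leq d-1$, and
\[
\deg(f^n)\asymp n^{\ell_f}\lambda_1(f)^n.
\]
If $f$ is defined over a number field or the function field of a curve, then there is $C_f>0$ such that for all $n\geq1$ and all algebraic points $P$ with well-defined orbit,
\begin{equation}\label{eq:stable-height}
h^+(f^n(P))\leq C_f\,h^+(P)
\begin{cases}n^{\ell_f}\lambda_1(f)^n,&\lambda_1(f)>1,\\ n^{\ell_f+1},&\lambda_1(f)=1.\end{cases}
\end{equation}
\end{theorem}

For these maps, the exponents in Theorem~\ref{thm:HS} therefore drop to $d-1$ and $d$, and these values are optimal (Remark~\ref{rmk:sharp}).
Example~\ref{ex:BDJ} is a tropically stable self-map of $\bP^4$ with $\deg(f^n)\asymp n\lambda^n$ and $\lambda$ transcendental.

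Our next result supplies a matching lower bound for heights.
The invariants $\lambda(\cD)$ and $\ell(\cD)$ are computed in \S\ref{sec:data} and \S\ref{sec:Bellman} from $\cD$ alone, so no dominance assumption is needed here.

\begin{theorem}\label{thm:random}
Let $\cD$ be a Newton datum with $\lambda\coloneqq\lambda(\cD)>1$, and set $\ell\coloneqq\ell(\cD)$.
Let $B_n\geq2$ be integers with
\[
\sum_{n\geq1}B_n^{-1}<\infty,\qquad\sum_{n\geq1}\lambda^{-n}\log B_n<\infty.
\]
For each $n\geq1$, let $f_n$ be a map of type $\cD$ each of whose coefficients is a ratio of two uniformly distributed elements of $\{1,\dots,B_n\}$, all choices being independent.
Then the following holds almost surely.
For every $P_0\in\bG(\overline{\bQ})$ whose orbit $P_n\coloneqq f_n(P_{n-1})$ is well defined,
\[
h^+(P_n)\asymp n^\ell\lambda^n.
\]
\end{theorem}

Here the implied constants depend on $P_0$ and on the sequence $(f_n)$.
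The orbit is called well defined if, for every $n$, no factor $\psi_i$ of $f_n$ vanishes at $P_{n-1}$.
For a given $P_0$, this fails with probability at most $\#I\cdot\sum_nB_n^{-1}$.
Theorem~\ref{thm:random} is the analog, for random coefficients, of the Kawaguchi--Silverman conjecture and of the positivity of \eqref{eq:canonical-height}.
Canonical heights for sequences of polarized morphisms were introduced by Kawaguchi \cite{Kaw07}.

We emphasize that the conjectures are not settled here for the iterates of an arbitrary map.
For instance, a plane Cremona transformation with quadratic degree growth is not tropically stable in any coordinates, by Theorem~\ref{thm:stable}.
Also, the lower bound in Theorem~\ref{thm:random} uses the independence of the $f_n$ in an essential way.

All three theorems come from one statement in convex geometry.
Attach to $\cD$ the functions $\sigma_i(w)\coloneqq\max_{s\in S_i}\langle s,w\rangle$ on $\bR^d$, the tropical map $\Phi$, and the operator $T$ on positively homogeneous functions, given by
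\begin{equation}\label{eq:T}
\Phi(w)\coloneqq Aw+\sum_{i\in I}\sigma_i(w)u_i,\qquad
T\varphi\coloneqq\varphi\circ\Phi+\sum_{i\in I}\varphi(-u_i)\,\sigma_i.
\end{equation}
The first term of $T$ transports the existing zeros and poles of the coordinates.
The second term accounts for the new ones created by the $\psi_i$.

\begin{theorem}\label{thm:operator}
Let $T$ be the operator \eqref{eq:T}, where $A$, $u_i$ and $S_i$ may have arbitrary real entries.
If its spectral radius $\lambda$ is positive, then $\|T^n\|\asymp n^\ell\lambda^n$ for an integer $0\leq\ell\leq d-1$.
\end{theorem}

Integrality is not a formal consequence of piecewise linearity.
Indeed, the largest norm of a product of $n$ matrices from a finite set can grow at a fractional polynomial rate \cite{PJ15}.
The main step of the proof is a gap statement, Proposition~\ref{prop:gap}: the sequence $\lambda^{-n}\|T^n\|$ is bounded or grows at least linearly.
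To prove it, we show that the second term of $T$ turns the dynamics of $\Phi$ along a minimal invariant subspace into a Bellman equation with finitely many states and a nonnegative, exponentially decaying memory.

Several ingredients have earlier sources.
Recording a curve by a balanced measure on $\bR^d$, and deriving a renewal equation for the degrees, is the method of \cite{BDJ20,BDJK24}, where $\Phi$ is linear.
Closely related ideas are Halburd's counting of preimages along singularity patterns \cite{Hal17} and the recursive factorization of \cite{HHKQ18}.
Integer exponents for nonnegative matrices and for branching decision chains go back to \cite{Rot75,RW82}, and we use the end components of \cite{dA97}.

\subsection*{Notations and Terminology}
We write $x\lesssim y$ if $x\leq Cy$ for a constant $C$ independent of the time parameters and of the test functions, and $x\asymp y$ if $x\lesssim y\lesssim x$.
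The letter $\rho$ denotes a constant in $(0,1)$ which may change from line to line.
Sequences are indexed by $n\geq0$, and $*$ denotes convolution.
The height $h$ is the absolute logarithmic Weil height on $\bP^d$.

\section{Tropical data and their operators}\label{sec:data}

\subsection{Sublinear functions and measures}
Let $(W,|\cdot|)$ be a real normed space of dimension $d$.
A \emph{tropical datum} on $W$ consists of $A\in\mathrm{End}(W)$ and a finite family $(u_i,S_i)_{i\in I}$, with $u_i\in W$ and $S_i\subset W^*$ a finite set containing $0$.
Set $\sigma_i\coloneqq\max_{s\in S_i}s\geq0$, and define $\Phi$ and $T$ by \eqref{eq:T}.
Indices with $u_i=0$ or $\sigma_i=0$ contribute nothing and are always discarded.

The operator $T$ is a positive operator on the Banach space $\cH(W)$ of continuous functions which are positively homogeneous of degree one, with the supremum norm on the unit sphere.
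Set
\[
g_n\coloneqq T^n|\cdot|,\qquad a_n=a_n(W)\coloneqq\|g_n\|=\|T^n\|,\qquad\tau_{i,n}\coloneqq T^n\sigma_i.
\]
For a Newton datum $\cD$, we take $W=\bR^d$ and let $\lambda(\cD)$ be the spectral radius of $T$.
If it is positive, $\ell(\cD)$ is the integer given by Theorem~\ref{thm:operator}.

A convex function $\varphi\in\cH(W)$ is called \emph{sublinear}.
It is the support function of a compact convex set $\partial\varphi\subset W^*$, and it is $\|\varphi\|$-Lipschitz.
Its \emph{width} is the seminorm $\wh\varphi(w)\coloneqq\varphi(w)+\varphi(-w)$.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item $T\xi=\xi\circ A$ for every $\xi\in W^*$.
\item If $\varphi$ is sublinear, then so is $T\varphi$, and
\begin{equation}\label{eq:width}
\wh{T\varphi}\asymp\wh\varphi\circ A+\sum_{i\in I}\wh\varphi(u_i)\,\wh\sigma_i.
\end{equation}
\item The map $\Phi^n$ is $a_n$-Lipschitz.
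\item For every $\varphi\in\cH(W)$ and $n\geq0$,
\begin{equation}\label{eq:expansion}
T^n\varphi=\varphi\circ\Phi^n+\sum_{j\in I}\sum_{t<n}\varphi\bigl(\Phi^{n-1-t}(-u_j)\bigr)\,\tau_{j,t}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate, and (4) follows by induction from $T^{n+1}\varphi=T^n(T\varphi)$.
For sublinear $\varphi$, we have
\begin{equation}\label{eq:sup}
T\varphi=\max_{\xi\in\partial\varphi}\Bigl(\xi\circ A+\sum_{i\in I}\bigl(\xi(u_i)+\varphi(-u_i)\bigr)\sigma_i\Bigr).
\end{equation}
As $\xi$ varies, the coefficient of $\sigma_i$ ranges over $[0,\wh\varphi(u_i)]$.
Hence $T\varphi$ is sublinear and lies between $\varphi\circ A$ and $\varphi\circ A+\sum_i\wh\varphi(u_i)\sigma_i$.
Moreover, for each $i$ it dominates $\wh\varphi(u_i)\sigma_i$ up to a linear form.
This proves (2).

Each linear piece of $\Phi$ has the form $A'=A+\sum_iu_i\otimes s_i$ with $s_i\in S_i$.
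Replacing $\sigma_i$ by $s_i$ in \eqref{eq:sup} gives $\wh{T\varphi}\geq\wh\varphi\circ A'$.
So every product of $n$ linear pieces has norm at most $a_n$.
Since $\Phi^n$ is continuous and piecewise linear, (3) follows.
\end{proof}

A \emph{measure} on $W$ is a positive linear functional on $\cH(W)$, that is, a finite measure on the unit sphere.
We write $\delta_w$ for evaluation at $w$.
A measure $\mu$ is \emph{balanced} if it vanishes on $W^*$, and \emph{spanning} if its support spans $W$.
If $\mu$ is balanced, then so is $\mu T^n\coloneqq\mu\circ T^n$, by Lemma~\ref{lem:basic}(1).

Let $\varphi$ be sublinear and let $\xi$ be the centroid of $\partial\varphi$.
The Minkowski--Radon inequality says that $\varphi-\xi\leq\wh\varphi\leq(d+1)(\varphi-\xi)$.
Thus, for every balanced measure $\mu$,
\begin{equation}\label{eq:Minkowski}
\mu(\varphi)\leq\mu(\wh\varphi)\leq(d+1)\,\mu(\varphi).
\end{equation}
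If $\mu$ is also spanning, then $\mu(\varphi)\asymp\|\wh\varphi\|$ uniformly in $\varphi$, and this is $\asymp\|\varphi\|$ when $\varphi\geq0$.
Applying \eqref{eq:Minkowski} to $\mu T^n$, we obtain
\begin{equation}\label{eq:comparison}
\mu(T^n\varphi)\asymp a_n
\end{equation}
for every fixed balanced spanning $\mu$ and every fixed sublinear $\varphi$ such that $\wh\varphi$ is a norm.

\subsection{Invariant subspaces}
A subspace $F\subseteq W$ is \emph{invariant} if $AF\subseteq F$ and, for every $i\in I$, either $u_i\in F$ or $\sigma_i|_F=0$.
An intersection of invariant subspaces is invariant.
For invariant $F$, the indices with $u_i\in F$ define a datum on $F$, and the other indices define a datum on $W/F$.
The corresponding operators satisfy $(T\varphi)|_F=T_F(\varphi|_F)$, and $T_{W/F}$ is the restriction of $T$ to $\cH(W/F)\subseteq\cH(W)$.
In particular, $a_n(F)\lesssim a_n$ and $a_n(W/F)\lesssim a_n$.
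Given $F$, we fix a projection $\pi\colon W\to F$ and a norm $q$ on $W/F$.

\begin{lemma}\label{lem:extension}
Let $F$ be invariant.
For every sublinear function $\theta$ on $F$,
\begin{equation}\label{eq:defect}
\bigl|T(\theta\circ\pi)-(T_F\theta)\circ\pi\bigr|\lesssim\|\theta\|\,q.
\end{equation}
Consequently,
\[
a_n(W)\lesssim a_n(F)+a_n(W/F)+\sum_{m<n}a_{n-1-m}(F)\,a_m(W/F).
\]
\end{lemma}
\begin{proof}
The two functions in \eqref{eq:defect} agree on $F$, and their Lipschitz constants are $\lesssim\|\theta\|$.
This gives \eqref{eq:defect}.
Apply it to $\theta=T_F^{n-1-m}|\cdot|$, apply the positive operator $T^m$, and sum over $m<n$.
The resulting telescoping sum bounds $T^n|\pi(\cdot)|$, and $|\cdot|\lesssim|\pi(\cdot)|+q$.
\end{proof}

\begin{lemma}\label{lem:generated}
Let $\varphi$ be sublinear.
The kernel $Z(\varphi)$ of the seminorm $\sum_{k=0}^d\wh{T^k\varphi}$ is the largest invariant subspace contained in $\ker\wh\varphi$.
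For every balanced spanning measure $\mu$,
\[
\sum_{k=0}^d\mu(T^{n+k}\varphi)\asymp a_n\bigl(W/Z(\varphi)\bigr),
\]
with constants depending on $\varphi$ and $\mu$.
\end{lemma}
\begin{proof}
For a subspace $Z$, put $Z'\coloneqq A^{-1}Z\cap\bigcap_{u_i\notin Z}\ker\wh\sigma_i$.
The operation $Z\mapsto Z'$ preserves inclusions, and $Z$ is invariant exactly when $Z\subseteq Z'$.
Let $Z_r$ be the kernel of $\sum_{k\leq r}\wh{T^k\varphi}$.
By \eqref{eq:width}, $Z_{r+1}=Z_0\cap Z_r'$.
So this decreasing sequence is constant from $r=d$ on, and $Z_d$ is the largest invariant subspace of $Z_0$.
The last assertion follows from \eqref{eq:Minkowski} for $\mu T^n$ and from \eqref{eq:comparison} on $W/Z_d$.
\end{proof}

\subsection{Bounded data}
Dividing $A$ and all $u_i$ by $\lambda$ divides $T$ by $\lambda$.
Until the end of \S\ref{sec:Bellman}, we therefore assume that the spectral radius of $T$ is $1$.
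A subquotient $V$ of $W$ is \emph{critical} if its spectral radius is $1$; in that case $a_n(V)\geq1$ by submultiplicativity.
Otherwise $a_n(V)=O(\rho^n)$.
We call $V$ \emph{bounded} if $a_n(V)$ is bounded, \emph{reduced} if all its nonzero quotients are critical, and \emph{irreducible} if it is nonzero and has no invariant subspaces other than $0$ and $V$.

\begin{lemma}\label{lem:bounded}
The following statements hold.
\begin{enumerate}
\item If $W$ is irreducible, then there is a sublinear $\theta\geq0$ such that $T\theta=\theta$ and $\wh\theta$ is a norm. In particular, $W$ is bounded.
\item If $W$ is bounded and reduced, then there is a balanced spanning measure $\nu$ with $\nu T=\nu$. Moreover, $\Phi^n(-u_j)=O(\rho^n)$ for every $j\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<z<1$, the function $\varphi_z\coloneqq\sum_nz^ng_n$ is nonnegative and sublinear, and $zT\varphi_z=\varphi_z-g_0$.
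By \eqref{eq:comparison}, $\|\varphi_z\|\to\infty$ as $z\to1$.
The Arzel\`a--Ascoli theorem gives a limit point $\theta$ of $\varphi_z/\|\varphi_z\|$, and $T\theta=\theta$.
The kernel of $\wh\theta$ is a proper subspace, and it is invariant by Lemma~\ref{lem:generated}.
So it is zero, and \eqref{eq:comparison} proves (1).

For (2), let $\mu$ be balanced and spanning, and let $\nu$ be a limit point of the Ces\`aro means of $\mu T^n$.
Then $\nu$ is balanced and $\nu T=\nu$.
For $0\neq\xi\in W^*$, the quotient $W/Z(|\xi|)$ is critical, so $\nu(|\xi|)>0$ by Lemma~\ref{lem:generated}.
Thus $\nu$ is spanning, and $\nu(\sigma_j)>0$ for all $j$.
Applying $\nu$ to \eqref{eq:expansion} yields
\begin{equation}\label{eq:stationary}
\nu(\varphi)=\nu(\varphi\circ\Phi^n)+\sum_{j\in I}\nu(\sigma_j)\sum_{k<n}\varphi\bigl(\Phi^k(-u_j)\bigr).
\end{equation}
Taking $\varphi=|\cdot|$, we see that each $-u_j$ lies in the $\Phi$-stable cone $Y\coloneqq\{w:\Phi^n(w)\to0\}$.
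The maps $\Phi^n$ are uniformly Lipschitz by Lemma~\ref{lem:basic}(3).
Hence $Y$ is closed, and $\Phi^n\to0$ uniformly on the unit vectors of $Y$.
By homogeneity, $|\Phi^L(w)|\leq|w|/2$ on $Y$ for some $L$, so the decay is exponential.
\end{proof}

\section{A Bellman equation and the integrality of the exponent}\label{sec:Bellman}

In this section we prove Theorem~\ref{thm:operator}.
We first show that $a_n$ is increasing up to a constant, then that it cannot be unbounded and sublinear, and finally that each step of a natural filtration contributes exactly one power of $n$.

Call a sequence $(x_n)$ in a finite-dimensional vector space \emph{tame} if $\sum_nx_nz^n$ converges near $0$ and extends meromorphically to a neighborhood of the closed unit disc.
Equivalently, $x_n$ is an exponential polynomial up to $O(\rho^n)$.
Convolutions of tame sequences are tame.
If a tame sequence is unbounded, then $\max_{m\leq n}|x_m|\gtrsim n$ for large $n$.
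If it does not decay exponentially, then $\sum_{m<n}|x_m|\gtrsim n$ for large $n$.

\subsection{The Bellman equation}\label{subsec:Bellman}
Let $F\subseteq W$ be an irreducible critical invariant subspace, and set
\[
J\coloneqq\{i\in I:\sigma_i|_F\neq0\}.
\]
For $i\in J$ we have $u_i\in F$, and for $j\notin J$ we have $\tau_{j,t}\in\cH(W/F)$.
By Lemma~\ref{lem:bounded}, there are on $F$ a fixed sublinear function $\theta$ and a fixed balanced spanning measure $\gamma$ of $T_F$.
Replacing $(u_i,S_i)$ by $(cu_i,c^{-1}S_i)$ with $c>0$ does not change $T$.
So we may assume that $\gamma(\sigma_i)=1$ for all $i\in J$.

For $i,j\in J$, $s\in S_i$, and $k\geq1$, define
\[
p^s_{ij}(k)\coloneqq(\sigma_i-s)\bigl(\Phi^{k-1}(-u_j)\bigr)\geq0,\qquad p^s_{ij}(0)\coloneqq0.
\]
Then $p^s_{ij}(k)=O(\rho^k)$.
Formula \eqref{eq:stationary} for $\gamma$ and $\varphi=\sigma_i-s$ gives $\sum_{j,k}p^s_{ij}(k)\leq1$.
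We regard $i$ as a state, $(i,s)$ as an action, and $p^s_{ij}(k)$ as the probability of moving to the state $j$ in time $k$.
For a family $x=(x_{j,n})$, write $(p^s*x)_{i,n}\coloneqq\sum_{j}\sum_{k\leq n}p^s_{ij}(k)\,x_{j,n-k}$.

Let $\Phi_0$ and $T_0$ be the map and the operator of the datum on $W$ obtained by deleting the indices in $J$.
Define also
\[
T_1\varphi\coloneqq\varphi\circ\Phi+\sum_{j\in J}\varphi(-u_j)\sigma_j,\qquad V_{i,n}\coloneqq T_1^n\sigma_i\geq0\quad(i\in J).
\]

\begin{lemma}\label{lem:Bellman}
For $i\in J$, $s\in S_i$, and $\xi\in W^*$,
\begin{align}
V_{i,n}&=s\circ\Phi_0^n+(p^s*V)_{i,n}+(\sigma_i-s)\circ\Phi^n,\label{eq:pre-Bellman}\\
\xi\circ\Phi^n&=\xi\circ\Phi_0^n-\sum_{j\in J}\sum_{t<n}\xi\bigl(\Phi^{n-1-t}(-u_j)\bigr)V_{j,t}.\label{eq:recover}
\end{align}
In particular, $V$ satisfies the Bellman equation
\begin{equation}\label{eq:Bellman}
V_{i,n}=\max_{s\in S_i}\bigl(s\circ\Phi_0^n+(p^s*V)_{i,n}\bigr).
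\end{equation}
\end{lemma}
\begin{proof}
The operator $T_1$ preserves $W^*+\cH(W/F)$ and acts on this space by composition with $\Phi_0$.
So $T_1^n\xi=\xi\circ\Phi_0^n$.
The expansion \eqref{eq:expansion} also holds for $T_1$, with $I$ replaced by $J$ and $\tau$ by $V$.
Applying it to $\sigma_i-s$ and to $\xi$ gives the first two identities.
Finally, $\min_s(\sigma_i-s)=0$ pointwise, which gives \eqref{eq:Bellman}.
\end{proof}

An \emph{end component} is a nonempty set $E$ of actions with the following two properties, where $J_E$ is the set of states occurring in $E$.
First, $\sum_{j\in J_E}\sum_kp^s_{ij}(k)=1$ for each $(i,s)\in E$.
Second, the transitions of positive probability under the actions in $E$ make $J_E$ strongly connected.
Two end components with a common state have an end component as their union.
So the maximal ones have disjoint sets of states.
Let $\cM$ be their union.

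For a maximal end component $E$ and $i,j\in J_E$, let $\overline p_{ij}(k)$ be the average of $p^s_{ij}(k)$ over the $s$ with $(i,s)\in E$.
The matrix $\sum_k\overline p(k)$ is stochastic and irreducible; let $\varpi>0$ be its stationary vector.
Set $G\coloneqq\sum_{r\geq0}\overline p^{\,*r}$.

\begin{lemma}\label{lem:end}
The following statements hold.
\begin{enumerate}
\item There are $\beta_i\geq0$ such that $\beta_i\geq\mathbf 1_{(i,s)\notin\cM}+\sum_{j,k}p^s_{ij}(k)\beta_j$ for every action $(i,s)$.
\item If $J\neq\emptyset$, then $\cM\neq\emptyset$.
\item For a maximal end component $E$, the sequence $G$ is tame. For $(i,s)\in E$, the $i$-th row of $(p^s-\overline p)*G$ decays exponentially.
\item If $x=(x_{i,n})_{i\in J_E}$ is nonnegative and $e\coloneqq x-\overline p*x$, then
\[
\varpi\cdot x_n\leq\sum_{m\leq n}\varpi\cdot e_m\lesssim\sum_{m\leq n}\rho^{n-m}|x_m|.
\]
\end{enumerate}
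\end{lemma}
\begin{proof}
Suppose that (1) fails.
By Farkas' lemma, there are $x_{i,s}\geq0$, not supported in $\cM$, such that $\sum_sx_{j,s}\leq\sum_{i,s,k}x_{i,s}\,p^s_{ij}(k)$ for every $j$.
Summing over $j$ shows that all these inequalities are equalities, and that each action in the support of $x$ has total probability one.
Thus $(\sum_sx_{i,s})_i$ is a stationary measure of the Markov chain which chooses actions with weights $x_{i,s}$.
Such a measure is supported on closed communicating classes.
So the support of $x$ is a union of end components, a contradiction.

For (2), fix $j\in J$ and put $x_{i,n}\coloneqq\wh\tau_{i,n}(u_j)$.
This is bounded because $F$ is bounded.
On $F$ we have $V=\tau$ and $\Phi_0=A$.
Adding \eqref{eq:pre-Bellman} at $-u_j$ to \eqref{eq:Bellman} at $u_j$, we get
\[
x_{i,n}=\max_{s\in S_i}\bigl(p^s_{ij}(n+1)+(p^s*x)_{i,n}\bigr).
\]
Assume that $\cM=\emptyset$, so that all $\beta_i\geq1$, and put $L\coloneqq\max_i\limsup_nx_{i,n}/\beta_i$.
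By (1), $\limsup_nx_{i,n}\leq L(\beta_i-1)$ for all $i$, whence $L=0$.
On the other hand, $\sum_{k\leq d}\wh\tau_{i,k}$ is a norm on $F$ by Lemma~\ref{lem:generated}.
Applying the balanced measure $(\delta_{u_j}+\delta_{-u_j})T_F^n$ and using \eqref{eq:Minkowski}, we obtain $\sum_{k\leq d}x_{i,n+k}\gtrsim\wh\theta(u_j)>0$.
This contradiction proves (2).

For (3), write $x[z]\coloneqq\sum_nx(n)z^n$.
Then $G[z]=(1-\overline p[z])^{-1}$, so $G$ is tame.
The entry $G_{ij}(n)$ is the probability that the chain started from $i$ arrives at $j$ at time $n$, so it is at most $1$.
Hence the poles of $G[z]$ in the closed unit disc are simple and lie on the unit circle.
Let $\zeta$ be such a pole and let $x$ be a column of its residue, so that $\overline p[\zeta]x=x$.
Starting from a state where $|x_i|$ is maximal and using strong connectedness, we find that $\zeta^kx_j=x_i$ whenever $\overline p_{ij}(k)>0$.
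Therefore $\sum_jp^s_{ij}[\zeta]x_j=x_i$ for every $(i,s)\in E$.
So the $i$-th row of $(p^s[z]-\overline p[z])G[z]$ has no pole in the closed unit disc, which proves (3).

Finally, stationarity of $\varpi$ gives
\[
\sum_{m\leq n}\varpi\cdot e_m=\sum_{m\leq n}\sum_{i,j}\varpi_i\Bigl(\sum_{k>n-m}\overline p_{ij}(k)\Bigr)x_{j,m}.
\]
The term with $m=n$ equals $\varpi\cdot x_n$, and (4) follows.
\end{proof}

\subsection{Almost monotonicity}

\begin{proposition}\label{prop:monotone}
We have $a_m\lesssim a_n$ for all $m\leq n$.
\end{proposition}
\begin{proof}
Write $a_n^*\coloneqq\max_{m\leq n}a_m$.
We use induction on $d$, and we note that $a_{n+k}\leq a_ka_n$.

Suppose that $W/W'$ is not critical for some proper invariant subspace $W'$.
By Lemma~\ref{lem:extension}, $W'$ is critical and $a_n^*\lesssim a_n^*(W')$.
Induction gives $a_n^*(W')\lesssim a_n(W')\lesssim a_n$.
So we may assume that $W$ is reduced.

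Let $F$ be an irreducible invariant subspace.
Then $a^*_n(W/F)\lesssim a_n$: this holds by induction if $W/F$ is critical, and because $a_n\geq1$ otherwise.
If $F$ is not critical, Lemma~\ref{lem:extension} finishes the proof.
So assume that $F$ is critical, and use the notation of \S\ref{subsec:Bellman}.
Fix a balanced spanning measure $\mu$ and put $N_{i,n}\coloneqq\mu(\tau_{i,n})\lesssim a_n$.

\smallskip
\noindent\emph{Case 1: $J=\emptyset$.}
Applying \eqref{eq:expansion} to linear forms bounds $|\Phi^n(w)-A^nw|$.
Combining this with \eqref{eq:expansion} for $|\cdot|$, we get
\begin{equation}\label{eq:convolution}
a_n\asymp\|A^n\|+\sum_{j\in I}\sum_{k<n}|\Phi^k(-u_j)|\,N_{j,n-1-k}.
\end{equation}
The spectral radius of $A$ is at most $1$, so $\|A^m\|\lesssim1+\|A^n\|$ for $m\leq n$.
For each $j$, we have $F\subseteq Z(\sigma_j)\neq W$.
Thus $W/Z(\sigma_j)$ is critical and has dimension less than $d$.
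By induction and Lemma~\ref{lem:generated}, $N_{j,t}\lesssim\sum_{r\leq d}N_{j,t'+r}$ for $t\leq t'$.
Substituting in \eqref{eq:convolution} gives $a_m\lesssim\sum_{r\leq d}a_{n+r}\lesssim a_n$.

\smallskip
\noindent\emph{Case 2: $J\neq\emptyset$.}
By Lemma~\ref{lem:end}(2), there is a maximal end component $E$.
Applying $\mu$ to \eqref{eq:expansion} with $\varphi=\sigma_i-s\geq0$ shows that $N_{i,n}\geq(p^s*N)_{i,n}$.
So $N-\overline p*N\geq0$ on $J_E$, and Lemma~\ref{lem:end}(4) yields
\[
N_{i,m}\lesssim\sum_{k\leq n}\rho^ka_{n-k}\qquad(i\in J_E,\ m\leq n).
\]
Fix $i\in J_E$.
Since $Z(\sigma_i)\cap F=0$, the seminorm $q+\sum_{k\leq d}\wh\tau_{i,k}$ is a norm.
Hence $a_m\lesssim a_m(W/F)+\sum_{k\leq d}N_{i,m+k}$ by \eqref{eq:comparison}.
For $L\geq d$, we conclude that
\[
a_n^*\leq Ca_n+C\sum_{k\leq n+L}\rho^ka_{n+L-k}\leq C_L\,a_n+\frac{C\rho^L}{1-\rho}\,a_n^*,
\]
where $C$ does not depend on $L$.
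Taking $L$ large completes the proof.
\end{proof}

\subsection{The gap between bounded and linear growth}

\begin{proposition}\label{prop:gap}
If $\liminf_na_n/n=0$, then $W$ is bounded.
\end{proposition}
\begin{proof}
We use induction on $d$.
Thus every proper invariant subspace and every proper quotient of $W$ is bounded.
Let $F$ be an irreducible invariant subspace.
By Lemmas~\ref{lem:extension} and~\ref{lem:bounded}(1), we may assume that $W$ is reduced, that $F$ is critical, and that $F\neq W$.
We use the notation of \S\ref{subsec:Bellman}.

The quotient $W/F$ is bounded and reduced.
Let $\nu$ be the measure on it given by Lemma~\ref{lem:bounded}(2).
For $j\notin J$, we have $\nu(\tau_{j,t})=\nu(\sigma_j)>0$, the norms $\|\tau_{j,t}\|$ are bounded, and $q(\Phi^k(-u_j))=O(\rho^k)$.
Letting $n\to\infty$ in \eqref{eq:stationary}, we can write $\nu=\nu'+\nu''$ on $W/F$, where $\nu'$ is a $\Phi$-invariant measure and
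\[
\nu''=\sum_{j\notin J}\nu(\sigma_j)\sum_{k\geq0}\delta_{\Phi^k(-u_j)}.
\]
Fix a linear section $\iota\colon W/F\to W$.
The aim of the first three steps is to lift $\nu'$ to a $\Phi$-invariant measure on $W$.

\smallskip
\noindent\emph{Step 1: a boundedness criterion.}
For a sequence $\phi=(\phi_n)$ in $\cH(W)$, set
\[
\cE_n\phi\coloneqq\phi_n+\sum_{j\notin J}\sum_{t<n}\phi_{n-1-t}(-u_j)\,\tau_{j,t}.
\]
For $\phi_n=\varphi\circ\Phi_0^n$, formula \eqref{eq:expansion} gives $\cE_n\phi=T_0^n\varphi$.
Also, the identity $T^n=T_1^n+\sum_{t<n}T^t(T-T_1)T_1^{n-1-t}$ gives $\cE_nV_i=\tau_{i,n}$.

We claim the following.
Let $\phi_n=\sum_{k\leq n}\xi_k\circ\Phi_0^{n-k}$ for a tame sequence $(\xi_k)$ in $W^*$.
Suppose that $\phi_n\leq\chi_n$, where $\chi_n\geq0$ and $\|\cE_n\chi\|\lesssim a_n$.
Then $\|\phi_n\|$ is bounded.

Indeed, $\cE_n\phi=\sum_{k\leq n}\xi_k\circ A^{n-k}$ is a tame sequence of linear forms.
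It is dominated by $\cE_n\chi$, so its norm is $\lesssim a_n$.
By Proposition~\ref{prop:monotone} and our hypothesis, it is bounded.
Next, $|\phi_n|\leq2\chi_n-\phi_n$, so $\|\cE_n|\phi|\|\lesssim a_n$.
Applying $\iota_*\nu$, we obtain
\[
\sum_{k<n}|\phi_k(-u_j)|\lesssim a_n\qquad(j\notin J).
\]
The maps $\Phi_0$ and $\Phi$ agree on $W/F$.
Hence $w_k\coloneqq\Phi_0^k(-u_j)$ satisfies $w_{k+1}=Aw_k+O(\rho^k)$, and it is tame.
So $\phi_k(-u_j)$ is tame, and the last estimate forces it to decay exponentially.
Therefore $\phi_n-\cE_n\phi$ is bounded, which proves the claim.

By \eqref{eq:sup}, $T_0\varphi\leq T\varphi$ for sublinear $\varphi$, and so $T_0^n|\cdot|\leq g_n$.
The claim with $\phi_n=\xi\circ\Phi_0^n$ and $\chi_n=\|\xi\|\,|\Phi_0^n|$ now shows that
\begin{equation}\label{eq:Phi0}
|\Phi_0^n(w)|\lesssim|w|.
\end{equation}
Thus the Ces\`aro means of $(\Phi_0^n\circ\iota)_*\nu'$ have a limit point $\nu_0$.
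It is a $\Phi_0$-invariant measure on $W$ which lifts $\nu'$.

\smallskip
\noindent\emph{Step 2: the end components.}
Put $r_{s,n}\coloneqq s\circ\Phi_0^n$.
For a maximal end component $E$ and $i\in J_E$, let $\overline r_{i,n}$ be the average of $r_{s,n}$ over the $s$ with $(i,s)\in E$.
Define $\Psi\coloneqq G*\overline r$ on $J_E$, so that $\Psi=\overline r+\overline p*\Psi$.
For states outside all end components, put $\Psi_{i,n}\coloneqq0$.
By \eqref{eq:Bellman} and induction on $n$, we have $\Psi\leq V$.
So Step~1, with $\chi=V_i$, shows that $\|\Psi_{i,n}\|$ is bounded.
Set
\[
D\coloneqq V-\Psi\geq0,\qquad\alpha_{i,s,n}\coloneqq r_{s,n}+(p^s*\Psi)_{i,n}-\Psi_{i,n},\qquad
\Sigma_n\coloneqq\sum_{m\leq n}\sum_{(i,s)\in\cM}|\alpha_{i,s,m}|.
\]
Then $\|\alpha_{i,s,n}\|\leq C_0$ for a constant $C_0$.
Since $V\leq\tau$, we also have $\|D_{i,n}\|\lesssim a_n$.
The Bellman equation becomes
\begin{equation}\label{eq:D}
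D_{i,n}=\max_{s\in S_i}\bigl(\alpha_{i,s,n}+(p^s*D)_{i,n}\bigr).
\end{equation}

We claim that $\nu_0(\Sigma_n)$ is bounded.
Fix $E$ and put $e\coloneqq D-\overline p*D$ on $J_E$, so that $D=G*e$.
For fixed $i\in J_E$ and $n$, consider the functions
\[
\alpha_{i,s,n}+\bigl((p^s-\overline p)*G*e\bigr)_{i,n},\qquad(i,s)\in E.
\]
Their average over $s$ is zero, and each of them is at most $e_{i,n}$ by \eqref{eq:D}.
Hence $e\geq0$, and their absolute values are at most $\#S_i\cdot e_{i,n}$.
Lemma~\ref{lem:end}(3),(4) and Proposition~\ref{prop:monotone} now give
\begin{equation}\label{eq:Sigma}
\Sigma_n\lesssim\sum_{m\leq n}\varpi\cdot e_m\lesssim a_n\,|\cdot|.
\end{equation}
On the other hand, for $(i,s)\in E$, Lemma~\ref{lem:end}(3) shows that
\[
\alpha_{i,s,n}=r_{s,n}-\overline r_{i,n}+\bigl((p^s-\overline p)*G*\overline r\bigr)_{i,n}=\sum_{k\leq n}\xi_k\circ\Phi_0^{n-k}
\]
with linear forms $\xi_k=O(\rho^k)$.
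Thus $\alpha_{i,s,n+1}=\alpha_{i,s,n}\circ\Phi_0+\xi_{n+1}$.
Since $\nu_0$ is $\Phi_0$-invariant, $\nu_0(|\alpha_{i,s,n}|)$ converges exponentially fast.
So $\nu_0(\Sigma_n)=cn+O(1)$ for some $c\geq0$.
By \eqref{eq:Sigma} and our hypothesis, $c=0$.
This proves the claim.

\smallskip
\noindent\emph{Step 3: an invariant lift.}
By \eqref{eq:D}, Lemma~\ref{lem:end}(1), and induction on $n$,
\[
D_{i,n}\leq C_0\beta_i\,|\cdot|+\Sigma_n.
\]
Hence $\nu_0(V_{i,n})$ is bounded.
By \eqref{eq:recover} and \eqref{eq:Phi0}, so is $\nu_0(|\Phi^n|)$.
The Ces\`aro means of $\Phi^n_*\nu_0$ therefore have a limit point $\nu_1$, which is $\Phi$-invariant and lifts $\nu'$.

\smallskip
\noindent\emph{Step 4: conclusion.}
The measure $\nu_1+\iota_*\nu''$ lifts $\nu$.
By adding a measure supported on $F$, we make it into a balanced spanning measure $\mu$ on $W$, which still lifts $\nu$.
Put $\epsilon\coloneqq T(\theta\circ\pi)-\theta\circ\pi$.
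By \eqref{eq:defect}, $|\epsilon|\lesssim q$; in particular, $\epsilon$ vanishes on $F$.
So \eqref{eq:expansion} gives
\[
\mu(T^n\epsilon)=\nu_1(\epsilon)+\iota_*\nu''(\epsilon\circ\Phi^n)+\sum_{j\notin J}\nu(\sigma_j)\sum_{k<n}\epsilon\bigl(\Phi^k(-u_j)\bigr)=c'+O(\rho^n)
\]
for a constant $c'$.
Summing over $n$ and using \eqref{eq:comparison}, we obtain
\[
a_n\asymp\mu\bigl(T^n(\theta\circ\pi+q)\bigr)=c'n+O(1).
\]
Our hypothesis forces $c'=0$, so $W$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:operator}}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
Let $W_0$ be the subspace of those $w\in W$ for which $\wh g_n(w)$ is bounded.
It is invariant by \eqref{eq:width}, and it is the largest bounded invariant subspace.
By Lemma~\ref{lem:bounded}(1), it contains every irreducible invariant subspace, so it is nonzero.
Repeating this construction on the quotients gives a filtration
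\[
0=W_{-1}\subsetneq W_0\subsetneq W_1\subsetneq\dots\subsetneq W_\ell=W,
\]
where $W_r/W_{r-1}$ is the largest bounded invariant subspace of $W/W_{r-1}$.
Clearly $\ell\leq d-1$.
By Lemma~\ref{lem:extension},
\begin{equation}\label{eq:upper}
a_n(W_{r'}/W_{r-1})\lesssim n^{r'-r}\qquad(0\leq r\leq r'\leq\ell,\ n\geq1).
\end{equation}
It remains to show that $a_n\gtrsim n^\ell$.
We use induction on $\ell$.
The case $\ell=0$ holds because $a_n\geq1$, and the case $\ell=1$ is Proposition~\ref{prop:gap}.
Let $\ell\geq2$, and choose a complement $U_r$ of $W_{r-1}$ in $W_r$ for each $r$.

We first claim that there are $L$ and $c>0$ such that, for all large $k$,
\begin{equation}\label{eq:uniform-gap}
\sum_{t\leq L}\wh g_{k+t}(w)\geq ck|w|\qquad(w\in U_1).
\end{equation}
By \eqref{eq:upper}, the seminorms $\wh g_k/k$ are uniformly Lipschitz on $W_1$.
So if the claim fails, compactness gives a unit vector $w\in U_1$ and a sequence $k_j\to\infty$ such that $\wh g_{k_j+t}(w)=o(k_j)$ for every $t\geq0$.
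The vectors of $W_1$ with this property form a subspace $Z$, which is invariant by \eqref{eq:width}.
We have $a_{k_j}(Z)=o(k_j)$, so $Z$ is bounded by Proposition~\ref{prop:gap}.
Then $w\in Z\subseteq W_0$, a contradiction.

Write $w=\sum_rw^{(r)}$ with $w^{(r)}\in U_r$, and put $q_r(w)\coloneqq|w^{(r)}|$.
By \eqref{eq:uniform-gap}, \eqref{eq:upper}, and the triangle inequality,
\[
\sum_{t\leq L}\wh g_{k+t}\geq ck\,q_1-Cq_0-C\sum_{r\geq2}k^rq_r.
\]
Fix a balanced spanning measure $\mu$, and put $\mu_m\coloneqq\mu T^m$.
Then $\mu_m(q_0)\lesssim a_m$, and $\mu_m(q_r)\lesssim a_m(W/W_{r-1})\lesssim m^{\ell-r}$.
The induction hypothesis for $W/W_0$ gives $\sum_{r\geq1}\mu_m(q_r)\gtrsim m^{\ell-1}$.
Hence $\mu_m(q_1)\gtrsim m^{\ell-1}$ for large $m$.
Moreover, $\mu_m(\wh g_{k+t})\lesssim a_{m+k+t}$ by \eqref{eq:Minkowski}.
Now apply $\mu_m$ to the last display and use Proposition~\ref{prop:monotone}.
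For large $k\leq m-L$, we obtain
\[
a_{2m}\geq c_1\,km^{\ell-1}-C_1\sum_{r=2}^{\ell}k^rm^{\ell-r},
\]
with $c_1,C_1>0$ independent of $k$ and $m$.
Taking $k=\lfloor\varepsilon m\rfloor$ for a small fixed $\varepsilon>0$ gives $a_{2m}\gtrsim m^\ell$.
By Proposition~\ref{prop:monotone}, $a_n\gtrsim n^\ell$ for all $n$.
\end{proof}

\section{Degree growth}\label{sec:degrees}

\subsection{Cancellation}
Let $f$ be a dominant map of type $\cD$ over $\bk$.
For a discrete valuation $v$ of $\bk(\bG)$ which is trivial on $\bk$, put
\[
w(v)\coloneqq-\bigl(v(y_1),\dots,v(y_d)\bigr),\qquad e_i(v)\coloneqq v(\psi_i)+\sigma_i(w(v))\geq0.
\]
Write $f_*v\coloneqq v\circ f^*$.
By \eqref{eq:type},
\begin{equation}\label{eq:push}
w(f_*v)=\Phi(w(v))-\sum_{i\in I}e_i(v)\,u_i.
\end{equation}

\begin{definition}\label{def:stable}
The valuation $v$ is \emph{cancelling} for $f$ if at least two of the quantities $w(v)$ and $e_i(v)$, $i\in I$, are nonzero.
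The map $f$ is \emph{tropically stable} if it has an expression \eqref{eq:type} with the following property.
There are a normal projective birational model $X$ of $\bG$ and an integer $n_0$ such that $f^n_*\mathrm{ord}_D$ is not cancelling for any $n\geq n_0$ and any prime divisor $D$ of $X$.
\end{definition}

Fix such a model $X$ and an ample divisor $H$ on it.
To a dominant rational self-map $g$ of $\bP^d$, attach the measure
\[
\mu_g\coloneqq\sum_{D}(D\cdot H^{d-1})\,\delta_{w(g_*\mathrm{ord}_D)}
\]
on $\bR^d$, where $D$ runs over the prime divisors of $X$.
It is balanced, since principal divisors have degree zero.
It is spanning, since its atoms are integral vectors and $g^*y^s$ is nonconstant for every $s\in\bZ^d\setminus\{0\}$.
Put $\varphi_0(w)\coloneqq\max\{0,w_1,\dots,w_d\}$.
Then $\mu_g(\varphi_0)=g^*\mathcal O(1)\cdot H^{d-1}$.
This equals $\deg(g)$ if $(X,H)=(\bP^d,\mathcal O(1))$.
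In general it is comparable to $\deg(g)$, uniformly in $g$, by Siu's inequality; see \cite{Dan20}.

\begin{lemma}\label{lem:one-step}
For every sublinear $\varphi$, we have $\mu_{f\circ g}(\varphi)\leq\mu_g(T\varphi)$.
Equality holds if no $g_*\mathrm{ord}_D$ is cancelling for $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:push},
\[
\varphi(w(f_*v))\leq\varphi(\Phi(w(v)))+\sum_ie_i(v)\,\varphi(-u_i),
\]
with equality if $v$ is not cancelling.
Sum this over $v=g_*\mathrm{ord}_D$ with the weights $D\cdot H^{d-1}$.
Since the divisor of $g^*\psi_i$ has degree zero, the weighted sum of the $e_i(v)$ is $\mu_g(\sigma_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Take $(X,H)=(\bP^d,\mathcal O(1))$.
By Lemma~\ref{lem:one-step}, every composition of $n$ dominant maps of type $\cD$ has degree at most $\mu_{\mathrm{id}}(T^n\varphi_0)$.

Each $f\circ t$ is of type $\cD$, with factors $\psi_i(ty)$.
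We claim that, for a given dominant $g$ and general $t$, no $v=g_*\mathrm{ord}_D$ is cancelling for $f\circ t$.
Only finitely many $D$ have $w(v)\neq0$.
For each of them, the sum of the leading coefficients of the terms of $\psi_i(ty)$ of least valuation is a nonzero Laurent polynomial in $t$ over the residue field.
So $e_i(v)=0$ for general $t$.
All other $D$ meet the open set $U$ on which $g$ is a morphism to $\bG$.
For $i\neq j$, the set $Z\coloneqq\{\psi_i=\psi_j=0\}\subset\bG$ has codimension at least two, and
\[
\{(t,x)\in\bG\times U:\ t\,g(x)\in Z\}\simeq Z\times U.
\]
The general fiber of this set over $\bG$ therefore contains no divisor of $U$.
This proves the claim.

Choosing $t_1,t_2,\dots$ successively, we get $\deg_n(\cD)=\mu_{\mathrm{id}}(T^n\varphi_0)$.
This proves (1).
Part (2) follows from \eqref{eq:comparison} and Theorem~\ref{thm:operator}; note that $\lambda\geq1$ because degrees are positive integers.

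For (3), choose a maximal chain of invariant subspaces of $\bR^d$ defined over $\bQ$, and let $V$ be one of its successive quotients.
We show that $a_n(V)\lesssim\lambda^n$.
Let $F\subseteq V$ be an irreducible real invariant subspace.
Suppose first that $\sigma_i|_F\neq0$ for some index $i$ of $V$.
Then $F$ contains the smallest invariant subspace containing $u_i$, which is nonzero and defined over $\bQ$.
So $F=V$, and Lemma~\ref{lem:bounded}(1) applies.
Otherwise, $F$ lies in $\bigcap_{i,k}\ker(\wh\sigma_i\circ A^k)$, which is invariant and defined over $\bQ$, and hence equal to $V$.
Then $T_V$ is composition with $A|_V$, and $A|_V$ is semisimple because it is irreducible over $\bQ$.
So $a_n(V)\lesssim\lambda^n$ in both cases.

By Lemma~\ref{lem:extension}, the chain has at least $\ell+1$ steps.
Let $F$ be a member of it and let $s\in F^\perp\cap\bZ^d$.
Then $f^*y^s$ involves only those $\psi_i$ with $u_i\notin F$, and their supports lie in $F^\perp$.
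Since also $AF\subseteq F$, the map $f$ descends to the quotient of $\bG$ by the subtorus corresponding to $F$.
\end{proof}

\subsection{Criteria for tropical stability}
Let $\omega_0,\dots,\omega_d\in\bZ^d$ be the vectors $w(\mathrm{ord}_D)$, where $D$ runs over the coordinate hyperplanes of $\bP^d$.

\begin{proposition}\label{prop:criteria}
Let $f$ be a dominant map of type $\cD$ with the $\psi_i$ pairwise coprime.
Assume that every hypersurface of $\bG$ contracted by $f$ is contained in $\{\prod_i\psi_i=0\}$.
Then $f$ is tropically stable in each of the following cases.
\begin{enumerate}
\item At each of the points $\Phi^n(-u_i)$ and $\Phi^{n+1}(\omega_k)$ with $n\geq0$, the maximum defining each $\sigma_j$ is attained by a single element of $S_j$.
\item The field $\bk$ has characteristic zero, the coefficients of $f$ are algebraically independent over $\bQ$, and for each $i$ there is $s_i\in S_i$ such that $(\sigma_i-s_i)(\Phi^n(-u_i))>0$ for all $n\geq0$.
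\end{enumerate}
\end{proposition}
\begin{proof}
Take $X=\bP^d$ and $n_0=0$.
The successive images of a prime divisor of $\bG$ are prime divisors of $\bG$ until one of them is a component of some $\{\psi_i=0\}$.
By coprimality, no cancellation occurs up to and including that time.
So it suffices to treat $v=\mathrm{ord}_D$, where $D$ is a coordinate hyperplane or a component of $\{\psi_i=0\}$.
In the former case, $e_j(v)=0$ for all $j$.
We show in both cases that $e_j(f^n_*v)=0$ for all $j$ and $n\geq1$.
Under (1), this follows from \eqref{eq:push} by induction on $n$.

Assume (2).
If $D$ is a coordinate hyperplane, let $\Lambda$ consist of $y_1,\dots,y_d$ and all the coefficients.
If $D\subseteq\{\psi_i=0\}$, replace $c_{i,s_i}$ by $\psi_i$ in this list.
The initial forms of the elements of $\Lambda$ with respect to $v$ are algebraically independent over $\bQ$.
In the second case, this holds because the equation $\psi_i=0$ merely expresses $c_{i,s_i}$ through the other coefficients and the coordinates.
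Hence $v(a+b)=\min\{v(a),v(b)\}$ for all subtraction-free rational expressions $a,b$ in $\Lambda$.
The coordinates of $f$ are such expressions.
Suppose that the coordinates of $f^n$ have the same initial forms as such expressions, and that no cancellation has occurred before time $n$.
If $D\subseteq\{\psi_i=0\}$, the term of $f^{n*}\psi_i$ with coefficient $c_{i,s_i}$ does not have the least valuation, by hypothesis.
So in both cases $e_j(f^n_*v)=0$ for all $j$, and the coordinates of $f^{n+1}$ again have the initial forms of subtraction-free expressions.
\end{proof}

The last condition in (2) holds, for instance, if each $S_i$ contains an interior point of its convex hull in $\bR^d$ and no $\Phi^n(-u_i)$ is zero.

\begin{example}\label{ex:BDJ}
Identify $\bR^2$ with $\bC$, and let $\zeta\in\bZ[\sqrt{-1}]$ have no real positive-integer power.
Let $m_\zeta$ be the monomial map given by multiplication by $\zeta$, and put $f_0\coloneqq m_\zeta\circ g$, where
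\[
g(y_1,y_2)=\Bigl(-y_1\frac{1-y_1+y_2}{1-y_1-y_2},\ -y_2\frac{1+y_1-y_2}{1-y_1-y_2}\Bigr).
\]
There are three factors $\psi_i$, each with $\sigma_i=\varphi_0$.
We have $\Phi(w)=\zeta w$ and $\{-u_i\}=\{\zeta\omega_k\}$.
No $\zeta^n\omega_k$ with $n\geq1$ has argument in $\frac{\pi}{4}\bZ$.
So $f_0$ is tropically stable by Proposition~\ref{prop:criteria}(1).
By \cite{BDJ20}, $\lambda\coloneqq\lambda_1(f_0)>|\zeta|$ is transcendental and satisfies $\sum_{k\geq1}d_k\lambda^{-k}=1$, where $d_k\coloneqq\deg(m_\zeta^k)$.

Now consider the self-map of $\bP^4$ given by
\[
f(y,y')\coloneqq\bigl(f_0(y),\ y\cdot f_0(y')\bigr),
\]
for which $\Phi^n(w,w')=(\zeta^nw,\ n\zeta^{n-1}w+\zeta^nw')$.
It is tropically stable, with $X=\bP^2\times\bP^2$.
Indeed, the valuations coming from the second factor are trivial on $\bk(y)$ and behave as for $f_0$.
For those coming from the first factor, the maximum defining $\varphi_0(w')$ is attained more than once only at the first two steps.
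At these steps the leading coefficients of the second pair of coordinates are generic, so nothing cancels.

Both $0\oplus\bC$ and the quotient by it are irreducible, so $\ell_f\leq1$.
Fix a balanced spanning measure $\mu$.
Let $N_n$ and $N_n'$ be the values of $\mu T^n$ on $\varphi_0(w)$ and $\varphi_0(w')$.
Then $N_n\asymp\lambda^n$, and \eqref{eq:expansion} gives
\[
N'_n\geq\sum_{k=1}^nd_kN'_{n-k}+d_1N_{n-2}.
\]
Divide by $\lambda^n$ and sum over $n$.
Since $\sum_kkd_k\lambda^{-k}<\infty$, the sequence $N'_n/\lambda^n$ cannot be bounded.
Hence $\deg(f^n)\asymp n\lambda^n$ by Theorem~\ref{thm:stable}.
\end{example}

\section{Height growth}\label{sec:heights}

For a number field $K$ and a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\bQ_v$, and put $n_v\coloneqq[K_v:\bQ_v]/[K:\bQ]$.
Over function fields we use the analogous normalization.

\subsection{Tropically stable maps}
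The following estimate is an elementary consequence of the Gauss lemma and of the multiplicativity of the Mahler measure.

\begin{lemma}\label{lem:Mahler}
Let $f$ be a dominant rational self-map of $\bP^d$ over a number field or the function field of a curve.
There is $C>0$ such that for all $n\geq1$ and all algebraic points $P$ with well-defined orbit,
\[
h(f^n(P))\leq\deg(f^n)\,h(P)+C\sum_{m\leq n}\deg(f^m).
\]
\end{lemma}
\begin{proof}
Let $Q$ be a nonzero tuple of forms of degree $e$.
Let $\|Q\|_v$ be the largest Gauss norm of its entries if $v$ is non-archimedean, and the largest Mahler measure otherwise.
Put $h(Q)\coloneqq\sum_vn_v\log\|Q\|_v$.
For a single nonzero form $R$, we have $h(RQ)=h(R)+h(Q)$ and $h(R)\geq0$.
Moreover,
\[
|Q(x)|_v\leq C_v^e\,\|Q\|_v\,|x|_v^e,
\]
where $C_v=2^{d+1}$ at the archimedean places and $C_v=1$ elsewhere.
Conversely, $\|Q\|_v$ is at most the supremum of $|Q|_v$ on the unit polydisc over an algebraic closure of $K_v$.
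See \cite[\S1.6]{BG06}.

Let $Q_n$ be a tuple of coprime forms representing $f^n$.
Since $Q_n\circ Q_1$ is a multiple of $Q_{n+1}$, these estimates give
\[
h(Q_{n+1})\leq h(Q_n\circ Q_1)\leq h(Q_n)+C\deg(f^n).
\]
The map $f^n$ is regular at $P$, so $Q_n(P)\neq0$.
Hence $h(f^n(P))\leq\deg(f^n)(h(P)+C)+h(Q_n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $X$ and $n_0$ be as in Definition~\ref{def:stable}.
By Lemma~\ref{lem:one-step}, for $n\geq n_0$,
\[
\deg(f^n)\asymp\mu_{f^n}(\varphi_0)=\mu_{f^{n_0}}(T^{n-n_0}\varphi_0).
\]
By \eqref{eq:comparison} and Theorem~\ref{thm:operator}, the right-hand side is $\asymp n^{\ell(\cD)}\lambda(\cD)^n$.
Thus $\lambda_1(f)=\lambda(\cD)$ and $\ell_f=\ell(\cD)$.
Lemma~\ref{lem:Mahler} now gives \eqref{eq:stable-height}.
\end{proof}

\begin{remark}\label{rmk:sharp}
Maps with $I=\emptyset$ are tropically stable.
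For $a\geq2$, the orbit of $(2,1,\dots,1)$ under $(y_1^a,y_1y_2^a,\dots,y_{d-1}y_d^a)$ has height $\asymp n^{d-1}a^n$.
The orbit of $(1,\dots,1)$ under $(2y_1,y_1y_2,\dots,y_{d-1}y_d)$ has height $\asymp n^d$.
So the exponents $d-1$ and $d$ cannot be lowered.
\end{remark}

\subsection{Random coefficients}
Fix a Newton datum $\cD$ and a number field $K$.
For $P\in\bG(K)$, put $w_v(P)\coloneqq(\log|y_j(P)|_v)_j\in\bR^d$ and
\[
\mu_P\coloneqq\sum_vn_v\,\delta_{w_v(P)}.
\]
By the product formula, $\mu_P$ is balanced.
By \eqref{eq:Minkowski}, $h(P)=\mu_P(\varphi_0)\asymp\mu_P(|\cdot|)$.
The next lemma is an arithmetic counterpart of Lemma~\ref{lem:one-step}.
Its main feature is that the loss caused by common factors is bounded relative to $\mu_P(T\varphi)$, for all $\varphi$ at once.

\begin{lemma}\label{lem:random-step}
There are constants $c,C>0$, depending only on $\cD$, with the following property.
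Let $P\in\bG(K)$ and $2\leq R\leq B$.
Let $f$ be a map of type $\cD$ whose coefficients are independent ratios of independent uniform elements of $\{1,\dots,B\}$.
Then each $\psi_i(P)$ vanishes with probability at most $1/B$.
Moreover, there is a random variable $\varepsilon\in[0,1]$ of mean at most $C/R$ such that, whenever no $\psi_i(P)$ vanishes, every sublinear $\varphi\geq0$ satisfies
\begin{align}
\mu_{f(P)}(\varphi)&\leq\mu_P(T\varphi)+C\|\varphi\|\log B,\label{eq:random-upper}\\
\mu_{f(P)}(\varphi)&\geq(1-\varepsilon)\Bigl(\mu_P(T\varphi)+c\,\|\varphi\|\min_{1\leq j\leq d}h(c_j)\Bigr)-CR^2\|\varphi\|.\label{eq:random-lower}
\end{align}
\end{lemma}
\begin{proof}
We treat each $c_j$ as one more factor $\psi$, whose support is $\{0\}$ and whose exponent vector is the $j$-th basis vector $\mathbf e_j$.
Number all the factors by $a=1,\dots,M$.
Write $w_v\coloneqq w_v(P)$, and put
\[
z_{0,v}\coloneqq\Phi(w_v),\qquad x_{a,v}\coloneqq\log|\psi_a(P)|_v-\sigma_a(w_v),\qquad z_{a,v}\coloneqq x_{a,v}\,u_a.
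\]
Then $w_v(f(P))=\sum_{a=0}^Mz_{a,v}$.
Set $\eta_a\coloneqq\sum_vn_v\delta_{z_{a,v}}$ and $\eta\coloneqq\sum_{a=0}^M\eta_a$.
The measure $\eta$ is balanced.
For $a\geq1$, the product formula gives $\sum_vn_vx_{a,v}=-\mu_P(\sigma_a)$.
Therefore
\begin{equation}\label{eq:eta}
\eta(\varphi)=\mu_P(T\varphi)+\sum_{a=1}^M\wh\varphi(u_a)\sum_vn_v\max\{x_{a,v},0\}.
\end{equation}
By the triangle inequality, each inner sum is at most $C\log B$.
Since $\mu_{f(P)}(\varphi)\leq\eta(\varphi)$, we obtain \eqref{eq:random-upper}.
For the factor $c_j$, the inner sum equals $h(c_j)$.
As $\sum_j\wh\varphi(\mathbf e_j)\geq c\|\varphi\|$, it suffices for \eqref{eq:random-lower} to prove that
\begin{equation}\label{eq:goal}
\mu_{f(P)}(\varphi)\geq(1-\varepsilon)\,\eta(\varphi)-CR^2\|\varphi\|.
\end{equation}

We start with a local estimate.
Let $k/k'$ be one of the coefficients, and let $z\in K_v$ and $0<t\leq1$.
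Condition on $k'$.
At most one $k$ satisfies $k/k'=z$, which proves the first assertion of the lemma.
If $v$ is archimedean, the $k$ with $|k/k'-z|_v<t$ lie in an interval of length $2tB$.
If $v\mid p$, they lie in one residue class modulo the least power of $p$ exceeding $1/t$.
Hence
\begin{equation}\label{eq:anticoncentration}
\Pr\bigl[|k/k'-z|_v<t\bigr]\leq2t+\frac1B,\qquad\Pr\bigl[|k/k'-z|_v<1\bigr]\leq\frac1p+\frac1B\quad(v\mid p).
\end{equation}
Put $\kappa_v\coloneqq\log R$ if $v$ is archimedean or lies over a prime $p\leq R$, and $\kappa_v\coloneqq0$ otherwise.
Then $\sum_vn_v\kappa_v\leq R^2$.
For $b\geq1$, let $\Omega_{b,v}$ be the event $|x_{b,v}|>\kappa_v$, which includes the case $\psi_b(P)=0$.
We claim that
\begin{equation}\label{eq:bad}
\Pr[\Omega_{b,v}]\leq C/R\qquad\text{for every place }v.
\end{equation}
To bound the probability that $x_{b,v}<-\kappa_v$, apply \eqref{eq:anticoncentration} to the coefficient of a monomial attaining $\sigma_b(w_v)$, conditionally on the other coefficients.
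If $x_{b,v}>\kappa_v$, then some coefficient of $\psi_b$ has absolute value greater than $e^{\kappa_v}$, or greater than $e^{\kappa_v}/\#S_b$ if $v$ is archimedean.
In this case apply \eqref{eq:anticoncentration} to its inverse, with $z=0$.
This proves \eqref{eq:bad}.

Next, we have $\varphi(z+z')\geq\varphi(z)+\varphi(z')-\min\{\wh\varphi(z),\wh\varphi(z')\}$ for all $z,z'\in\bR^d$.
Add the vectors $z_{b,v}$ one at a time.
On $\Omega_{b,v}$, bound the minimum by $\sum_{a<b}\wh\varphi(z_{a,v})$.
Outside $\Omega_{b,v}$, bound it by $\wh\varphi(z_{b,v})\leq C\|\varphi\|\kappa_v$.
Summing over $v$, we obtain
\begin{equation}\label{eq:loss}
\mu_{f(P)}(\varphi)\geq\eta(\varphi)-\sum_{a<b}\sum_vn_v\mathbf 1_{\Omega_{b,v}}\,\wh\varphi(z_{a,v})-CR^2\|\varphi\|.
\end{equation}

It remains to estimate the middle term uniformly in $\varphi$.
Let $U_a$ be the span of the support of $\eta_a$.
Choose an Auerbach basis $(\xi_r)$ of $U_a^*$ for the norm $\xi\mapsto\eta_a(|\xi|)$, and let $(b_r)$ be the dual basis.
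Thus $\eta_a(|\xi_r|)=1$, and $|\xi(b_r)|\leq\eta_a(|\xi|)$ for all $\xi$.
Put $q_a\coloneqq\sum_r|\xi_r|$.
Every seminorm $q$ is a supremum of linear forms, so $q(b_r)\leq\eta_a(q)$.
Consequently,
\[
q\leq\eta_a(q)\,q_a\quad\text{on }U_a,\qquad\eta_a(q_a)\leq d.
\]
For $a<b$, define
\[
\varepsilon_{ab}\coloneqq\sum_vn_v\mathbf 1_{\Omega_{b,v}}\,q_a(z_{a,v}),
\]
with $\varepsilon_{ab}\coloneqq0$ if $a\geq1$ and $\psi_a(P)=0$.
The vectors $z_{a,v}$ and the norm $q_a$ do not depend on the coefficients of $\psi_b$.
So the mean of $\varepsilon_{ab}$ is at most $Cd/R$, by \eqref{eq:bad}.
By \eqref{eq:Minkowski} for $\eta$, the middle term of \eqref{eq:loss} is at most
\[
\sum_{a<b}\varepsilon_{ab}\,\eta_a(\wh\varphi)\leq(d+1)\sum_{a<b}\varepsilon_{ab}\,\eta(\varphi).
\]
Thus \eqref{eq:goal} holds with $\varepsilon\coloneqq\min\{1,(d+1)\sum_{a<b}\varepsilon_{ab}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
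Since $\bG(\overline{\bQ})$ is countable, we may fix $P_0$ and a number field $K$ over which it is defined.
By Theorem~\ref{thm:operator}, $a_n=\|g_n\|\asymp(n+1)^\ell\lambda^n$.
In particular,
\begin{equation}\label{eq:shift}
a_{n-k}\lesssim\lambda^{-k}a_n\qquad(0\leq k\leq n).
\end{equation}

Suppose that the orbit is well defined.
Apply \eqref{eq:random-upper} at the $m$-th step with $\varphi=g_{N-m}$, for $1\leq m\leq N$.
This gives
\[
\mu_{P_N}(|\cdot|)\leq\mu_{P_0}(g_N)+C\sum_{m=1}^Na_{N-m}\log B_m\lesssim a_N,
\]
by \eqref{eq:shift} and the second hypothesis on $B_m$.
This is the upper bound.

For the lower bound, fix $\delta>0$.
We will choose $R\geq2$, then $L>0$, and then $n$.
For $m>n$, apply Lemma~\ref{lem:random-step} to $P_{m-1}$ and $f_m$, conditionally on $f_1,\dots,f_{m-1}$, with the parameter
\[
R_m\coloneqq\min\{R(m-n)^2,\,B_m\}.
\]
Let $\varepsilon_m$ be the resulting random variable, with $\varepsilon_m\coloneqq0$ if $P_{m-1}$ is undefined.
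The mean of $\sum_{m>n}\varepsilon_m$ is at most $C(2/R+\sum_{m>n}B_m^{-1})$.
By Markov's inequality, we can fix $R$ such that, for all large $n$, the event
\[
\sum_{m>n}\varepsilon_m\leq\frac12
\]
has probability at least $1-\delta$.
There are only finitely many rational numbers of height less than $L$, and a coefficient of $f_{n+1}$ takes each value with probability at most $1/B_{n+1}$.
So for any given $L$ and all large $n$, the coefficients $c_1,\dots,c_d$ of $f_{n+1}$ have height at least $L$ with probability at least $1-\delta$.

Suppose that both events occur and that the orbit is well defined.
Then $\prod_{m>n}(1-\varepsilon_m)\geq1/2$.
For $N>n$, apply \eqref{eq:random-lower} at the steps $m=n+1,\dots,N$ with $\varphi=g_{N-m}$.
Using \eqref{eq:shift}, we get
\[
\mu_{P_N}(|\cdot|)\geq\frac{cL}{2}\,a_{N-n-1}-CR^2\sum_{m=n+1}^N(m-n)^4a_{N-m}\geq\Bigl(\frac{cL}{2}-C'R^2\Bigr)a_{N-n-1}.
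\]
Here $C'$ depends only on $\cD$, because $\lambda>1$.
Choose $L$ so that the last bracket is positive.
Then $h(P_N)\gtrsim N^\ell\lambda^N$ for all $N>n$.

Thus the probability that the orbit is well defined and violates the lower bound is at most $2\delta$.
Since $\delta$ is arbitrary, this probability is zero.
\end{proof}

\begin{thebibliography}{HHKQ18}

\bibitem[BDJ20]{BDJ20} J.~P. Bell, J.~Diller, and M.~Jonsson, \emph{A transcendental dynamical degree}, Acta Math. \textbf{225} (2020), 193--225.

\bibitem[BDJK24]{BDJK24} J.~P. Bell, J.~Diller, M.~Jonsson, and H.~Krieger, \emph{Birational maps with transcendental dynamical degree}, Proc. Lond. Math. Soc. (3) \textbf{128} (2024).

\bibitem[BFJ08]{BFJ08} S.~Boucksom, C.~Favre, and M.~Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. \textbf{141} (2008), 519--538.

\bibitem[BG06]{BG06} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

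\bibitem[dA97]{dA97} L.~de Alfaro, \emph{Formal verification of probabilistic systems}, Ph.D. thesis, Stanford University, 1997.

\bibitem[Dan20]{Dan20} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 1268--1310.

\bibitem[DF01]{DiF01} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem[DF21]{DF21} N.-B. Dang and C.~Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. (2) \textbf{194} (2021), 299--359.

\bibitem[FJ11]{FJ11} C.~Favre and M.~Jonsson, \emph{Dynamical compactifications of $\bC^2$}, Ann. of Math. (2) \textbf{173} (2011), 211--248.

\bibitem[FW12]{FW12} C.~Favre and E.~Wulcan, \emph{Degree growth of monomial maps and McMullen's polytope algebra}, Indiana Univ. Math. J. \textbf{61} (2012), 493--524.

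\bibitem[Hal17]{Hal17} R.~G. Halburd, \emph{Elementary exact calculations of degree growth and entropy for discrete equations}, Proc. R. Soc. A \textbf{473} (2017).

\bibitem[HHKQ18]{HHKQ18} K.~Hamad, A.~N.~W. Hone, P.~H. van der Kamp, and G.~R.~W. Quispel, \emph{QRT maps and related Laurent systems}, Adv. in Appl. Math. \textbf{96} (2018), 216--248.

\bibitem[HJ26]{HJ26} F.~Hu and C.~Jiang, \emph{Uniform Tur\'an estimates and sharp bounds for degree and mixed orbit growth}, arXiv:2609.29877.

\bibitem[HS26]{HS26} F.~Hu and J.~Song, \emph{Height growth of rational self-maps}, arXiv:2610.33570.

\bibitem[Hu26]{Hu26} F.~Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem[Kaw07]{Kaw07} S.~Kawaguchi, \emph{Canonical heights for random iterations in certain varieties}, Int. Math. Res. Not. IMRN (2007).

\bibitem[KS16]{KS16} S.~Kawaguchi and J.~H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. \textbf{713} (2016), 21--48.

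\bibitem[Lin12]{Lin12} J.-L. Lin, \emph{Pulling back cohomology classes and dynamical degrees of monomial maps}, Bull. Soc. Math. France \textbf{140} (2012), 533--549.

\bibitem[Mat20]{Mat20} Y.~Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. \textbf{142} (2020), 1797--1820.

\bibitem[PJ15]{PJ15} V.~Yu. Protasov and R.~M. Jungers, \emph{Resonance and marginal instability of switching systems}, Nonlinear Anal. Hybrid Syst. \textbf{17} (2015), 81--93.

\bibitem[Rot75]{Rot75} U.~G. Rothblum, \emph{Algebraic eigenspaces of nonnegative matrices}, Linear Algebra Appl. \textbf{12} (1975), 281--292.

\bibitem[RW82]{RW82} U.~G. Rothblum and P.~Whittle, \emph{Growth optimality for branching Markov decision chains}, Math. Oper. Res. \textbf{7} (1982), 582--601.

\bibitem[Sil14]{Sil14} J.~H. Silverman, \emph{Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 647--678.

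\end{thebibliography}

\end{document}
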